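\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\der\partial
\let\al\alpha
\let\ga\gamma
\let\si\sigma
\let\la\lambda
\let\La\Lambda
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[All solutions to KZ equations modulo $p^s$]
{On all solutions to KZ equations modulo $p^s$, and $p$-adic solutions at non-ordinary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\mathfrak{sl}_2$ KZ equations that are solved by one-dimensional hypergeometric integrals, with arbitrary $p$-adic integer exponents not all divisible by $p$. We give a necessary and sufficient condition, in terms of the digits of the exponents, for all solutions modulo $p^s$ to be $p^s$-hypergeometric. For the equations attached to hyperelliptic curves of genus $g$, and $s\geq2$, the condition holds exactly when $g\geq 2$ and $(p,g)\neq(3,2)$.

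We also find the rank of the module of integral power series solutions at every point. In the hyperelliptic case it is the $p$-rank of the curve, and for $p>2g$ the denominators of all other solutions are given exactly by the iterates of the crystalline Frobenius. This extends a theorem of Varchenko and Vologodsky on ordinary points.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Over the complex numbers, the Knizhnik--Zamolodchikov (KZ) equations \cite{KZ} are solved by hypergeometric integrals \cite{SV1}. If the integrand is replaced by a polynomial and integration by the extraction of a coefficient, one gets solutions modulo a prime $p$ \cite{SV2} and modulo $p^s$ \cite{V1}. One would like to know which solutions arise in this way.

\smallskip

In \cite{VV1}, the question was answered modulo $p$ for one-dimensional integrals with $n$ equal exponents and $p\nmid n$. If there is at least one $p$-hypergeometric solution, then there are no solutions of any other kind.

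\smallskip

In \cite{VV2}, Varchenko and Vologodsky treated the equations attached to hyperelliptic curves of genus $g$, near a point where the curve is ordinary. They showed that the $p^s$-hypergeometric solutions span the reduction of the unit root subcrystal. They also showed that the integral power series solutions form a module of rank $g$ and are hypergeometric modulo every $p^s$, see \cite[Theorems 1.4 and 1.7]{VV2}.

\smallskip

Here we remove three restrictions from the last result. The point need not be ordinary, the exponents are $p$-adic integers in place of $-1/2$, and a solution modulo $p^s$ need not come from characteristic zero. We stay with one-dimensional integrals; the other weight subspaces are not treated.

\subsection{KZ equations}

Let $p$ be a prime, $n\geq3$, and $\al=(\al_1,\dots,\al_n)\in\Z_p^n\setminus p\Z_p^n$. Write $\der_i=\der/\der z_i$. For a vector $I=(I_1,\dots,I_n)$ of functions of $z=(z_1,\dots,z_n)$, put
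\[
(\nabla_iI)_j=\der_iI_j+\al_i\frac{I_i-I_j}{z_i-z_j}\quad(j\ne i),
\qquad
(\nabla_iI)_i=\der_iI_i-\sum_{j\ne i}\al_j\frac{I_i-I_j}{z_i-z_j}.
\]
We consider the integrable system
\begin{equation}\label{KZ}
\nabla_1I=\dots=\nabla_nI=0,\qquad \al_1I_1+\dots+\al_nI_n=0.
\end{equation}
Up to a gauge transformation, these are the $\mathfrak{sl}_2$ KZ equations with parameter $\kappa$ and highest weights $m_i=-\kappa\al_i$, on singular vectors of weight $\sum m_i-2$. The system of \cite{VV2} is the case $n=2g+1$, $\al_i=-1/2$.

Let $\K$ be a perfect field of characteristic $p$ and $\La=W(\K)$. Throughout, $R$ is a ring of one of two kinds:
\begin{enumerate}
\item[(a)] the $p$-adic completion of $\La[z,h^{-1},(z_i-z_j)^{-1}\,(i\neq j)]$, where $h\in\La[z]\setminus p\La[z]$;
\item[(b)] $\La[[t]]$, where $t=z-a$, $a\in\La^n$, and all $a_i-a_j$ with $i\neq j$ are units.
\end{enumerate}
A \emph{solution modulo $p^s$} is a solution of \eqref{KZ} in $(R/p^s)^n$.

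\subsection{Solutions modulo $p^s$}

For $r\geq1$, let $\al_{r,i}$ be the integer in $[1,p^r]$ congruent to $\al_i$ modulo $p^r$. Put
\[
\Phi_r=\prod_{i=1}^n(x-z_i)^{\al_{r,i}},\qquad
g_r=\Big\lfloor\frac{\al_{r,1}+\dots+\al_{r,n}}{p^r}\Big\rfloor\in\{0,\dots,n-1\}.
\]
Let $Q^{r,\ell}$ be the coefficient of $x^{\ell p^r-1}$ in the vector $(\Phi_r/(x-z_j))_{j=1}^n$. It vanishes for $\ell>g_r$. An element $c\in R$ is a \emph{quasi-constant modulo $p^r$} if all $\der_ic$ lie in $p^rR$. Following \cite{V1}, define the module of \emph{$p^s$-hypergeometric solutions}
\begin{equation}\label{Ms}
\mc M_s=\Big\{\sum_{r=1}^s\sum_{\ell=1}^{g_r}p^{s-r}c_{r,\ell}\,Q^{r,\ell}\ \Big|\ c_{r,\ell}\text{ is a quasi-constant modulo }p^r\Big\}\subset(R/p^s)^n.
\end{equation}
Put
\[
\nu_s=\#\{r\mid 1\le r\le s,\ g_r=0\},\qquad e_s=\#\{r\mid 1\le r<s,\ g_r=1\}.
\]

\begin{thm}\label{m1}
Let $N\geq s\geq1$.
\begin{enumerate}
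\item[(i)] If $N\geq s+e_s$, then for every solution $I$ modulo $p^N$ the reduction of $p^{\nu_s}I$ modulo $p^s$ lies in $\mc M_s$.
\item[(ii)] Let $(p,n)\neq(2,3)$. If $\nu_s>0$ or $N<s+e_s$, then there is a solution modulo $p^N$ whose reduction modulo $p^s$ does not lie in $\mc M_s$.
\end{enumerate}
\end{thm}

Theorem \ref{m1} is proved in Section \ref{pr1}. Taking $N=s$ gives the following criterion.

\begin{cor}\label{crit}
Let $(p,n)\ne(2,3)$. All solutions modulo $p^s$ are $p^s$-hypergeometric if and only if $g_1,\dots,g_{s-1}\geq2$ and $g_s\geq1$. \qed
\end{cor}

\subsection{Local flat sections}

Let $r_1<r_2<\cdots$ be the indices $r$ with $g_r>0$. For $r=r_i$ and $r'=r_{i+1}=r+d$, put
\[
\Pi_i=\prod_{j=1}^n(x-z_j)^{(\al_{r',j}-\al_{r,j})/p^r}.
\]
Let $A_i(z)$ be the $g_r\times g_{r'}$ matrix whose $(k,\ell)$ entry is $p^{1-d}$ times the coefficient of $x^{\ell p^d-k}$ in $\Pi_i$. These entries lie in $\Z[z]$, see Lemma \ref{HW}. Let $B_i(z)$ be the reduction of $A_i(z_1^{p^r},\dots,z_n^{p^r})$ modulo $p$.

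\begin{thm}\label{m2}
Let $R=\La[[t]]$ be as in $(\mathrm b)$, and let $\bar a\in\K^n$ be the reduction of $a$. The solutions of \eqref{KZ} in $R^n$ form a free $\La$-module. Its rank is $n-1$ if the sequence $(r_i)$ is finite. Otherwise its rank is
\begin{equation}\label{rho}
\lim_{i\to\infty}\ \lim_{j\to\infty}\ \rk\big(B_i(\bar a)B_{i+1}(\bar a)\cdots B_j(\bar a)\big).
\end{equation}
This number is at most $\liminf_i g_{r_i}$, with equality if $\bar a_1,\dots,\bar a_n$ are algebraically independent over $\F_p$.
\end{thm}

Theorem \ref{m2} is proved in Section \ref{pr2}. By Theorem \ref{m1}, each of these solutions, multiplied by $p^{\nu_s}$, is hypergeometric modulo $p^s$.

\subsection{Hyperelliptic curves and the $F$-crystal}\label{hyp}

Let $p$ be odd, $n=2g+1$, and $\al_i=-1/2$. Let $X(z)$ be the curve $y^2=\prod_i(x-z_i)$.

Suppose that $p\geq n$ and $R=\La[[t]]$. Then the KZ module $\{I\in R^n\mid\sum I_j=0\}$ is dual to $H^1_{dR}(X/R)$, the coordinate $I_j$ being the value on $dx/((x-z_j)y)$, see \cite[Section 2.1]{VV2}. Let $\phi$ be the crystalline Frobenius for the lift $t_i\mapsto t_i^p$, and $\psi=p(\phi^*)^{-1}$ the dual Frobenius. Let $\psi_a$ be the semilinear operator induced by $\psi$ on the fiber at $t=0$. We write $\|\cdot\|$ for the maximum of the $p$-adic norms of the coordinates.

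\begin{thm}\label{m3}
${}$
\begin{enumerate}
\item[(i)] If $g\geq2$ and $(p,g)\neq(3,2)$, then for every $R$ and every $s$, all solutions modulo $p^s$ lie in $\mc M_s$. In the remaining cases this fails for each $s\geq2$. For $g=1$, the least $N\geq s$ such that all solutions modulo $p^N$ reduce to $\mc M_s$ is $2s-1$.
\item[(ii)] If $p\geq n\geq5$, then every solution in $(\Z/p^s)[z]^n$ has the form \eqref{Ms} with $c_{r,\ell}\in\Z[z]$.
\item[(iii)] For every $a$ as in $(\mathrm b)$, the rank of the module of solutions in $\La[[t]]^n$ is the $p$-rank of $X(\bar a)$.
\item[(iv)] Let $p\geq n$. For every solution $I=\sum_m I^{(m)}t^m\in\La[1/p][[t]]^n$ and every $s\geq0$,
\[
\max_{m_1+\dots+m_n<p^{s+1}}\|I^{(m)}\|=\|\psi_a^{-s}I(a)\|.
\]
In particular, $I$ has integral coefficients if and only if $I(a)$ is integral and lies in the slope zero part of $\psi_a$.
\end{enumerate}
\end{thm}

Theorem \ref{m3} is proved in Section \ref{pr3}. Part (ii) says that the module $\mc M_{p^s}$ of \cite{V1} contains all polynomial solutions.

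\begin{Rem}
Remark 1.8 of the arXiv version of \cite{VV2} asserts, without proof, that for each $s>1$ some solution modulo $p^s$ at an ordinary point is not a combination of $p^s$-hypergeometric solutions. Let $p\geq n$. By \cite[Theorem 1.4]{VV2}, every element of $\mc M_s$ is such a combination. So by part (i) the assertion fails for $g\geq2$. It is correct for $g=1$.
\end{Rem}

\subsection{Method and earlier work}

We approximate $\al$ by a vector of positive integers. The master function is then a polynomial, and the KZ module and all its Frobenius descendants become lattices in one module with trivial connection. Lemma \ref{frob}, which compares these lattices, is an explicit analog of Mazur's theorem \cite{Ma}, and Lemma \ref{desc} is a form of Cartier descent. The idea of controlling flat sections by the Kodaira--Spencer map comes from \cite{Ka,VV1}. For higher powers of $p$ we need the injectivity of that map on $1$-forms as well. This is where the condition $g_r\geq2$ enters.

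Invariant $p$-adic subbundles were constructed from Dwork-type congruences in \cite{VZ}, and for $\al_i=-1/q$ in \cite{V2}. The relation between the order of growth of solutions and Frobenius slopes goes back to Dwork \cite{Dw}. For $F$-isocrystals in one variable it is established in \cite{CT,Oh,Ts}. Theorem \ref{m3}(iii) and the asymptotic content of (iv) are statements of that type, while (iv) gives the exact denominators. Theorem \ref{m2} also allows irrational exponents, for which no Frobenius structure is given. For rational exponents, the generic value in Theorem \ref{m2} corresponds to Bouw's bound for the $p$-rank of cyclic covers. That bound was shown to be attained in \cite{Bo} for large $p$ and in \cite{Bl} in general, and we claim no novelty for it.

\section{Lattices of chains}\label{lat}

\subsection{Types and lattices}

Put $R_\Q=R[1/p]$, $P=\prod_i(x-z_i)$ and $\Delta_j=\prod_{i\ne j}(z_j-z_i)$. Let $R[x]_{<k}$ be the module of polynomials of degree less than $k$.

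Let $\tau=(M,D)$ with $M\in\Z_{>0}^n$ and $D\in\Z$. Put $|M|=\sum M_i$ and $g(\tau)=D-|M|+n$. We call $\tau$ a \emph{regular type} if $0\le g(\tau)\le n-1$. We call it an \emph{initial type} if $D=|M|$ and $M\notin p\Z^n$. For a type of either kind put
\[
\Phi=\prod_i(x-z_i)^{M_i},\qquad\Psi=\Phi/P,\qquad \mc B=R[x]_{<D}+\der_xR[x],
\]
\[
\mc K=\mc B\cap\Psi R[x],\qquad \mc F=\Psi\cdot R[x]_{<g(\tau)}\subset\mc K .
\]
A \emph{chain} is an element of $\mc C=\{\ga\in R_\Q^n\mid\sum\ga_i=0\}$. The derivations $\der_j$ act on $\mc C$ coordinatewise. For $f=\der_xw$ with $w\in R_\Q[x]$, put $\int_\ga f=\sum_i\ga_iw(z_i)$. Define
\[
\mc V=\Big\{\ga\in\mc C\ \Big|\ \int_\ga\mc K\subset R\Big\},\qquad
\mc T=\Big\{\ga\in\mc V\ \Big|\ \int_\ga\mc F=0\Big\},\qquad
\mc N=\mc T+p\mc V.
\]
Note that $\Psi$ divides $\der_xw$ if and only if $w\equiv w(z_i)\bmod(x-z_i)^{M_i}$ for all $i$. For $D<k<|M|$, let $f_k$ be $kx^{k-1}$ minus its remainder modulo $\Psi$. Let $\mc G$ be the span of the $f_k$.

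\begin{lem}\label{basis}
Let $\tau$ be regular. Then
\[
\mc K=\mc F\oplus\mc G\oplus\der_x(\Phi R[x]),\qquad
\mc F+p\mc K=\big(R[x]_{<D}+p\,\der_xR[x]\big)\cap\Psi R[x].
\]
Integration identifies $\mc V$ with $(\mc F\oplus\mc G)^*$. In particular, $\mc V$ is free of rank $n-1$, $\mc V/\mc T=\mc F^*$, and $\mc N=\{\ga\in\mc C\mid\int_\ga(\mc F+p\mc K)\subset pR\}$.
\end{lem}

\begin{proof}
The module $\mc B$ has the basis $x^{k-1}$ $(1\le k\le D)$, $kx^{k-1}$ $(k>D)$. Replace the $k$-th element by $x^{k-1-\deg\Psi}\Psi$ if $\deg\Psi<k\le D$, by $f_k$ if $D<k<|M|$, and by $\der_x(x^{k-|M|}\Phi)$ if $k\geq|M|$. This change of basis is unitriangular. Hence
\[
\mc B=R[x]_{<\deg\Psi}\oplus\mc F\oplus\mc G\oplus\der_x(\Phi R[x]).
\]
The first two summands add up to $R[x]_{<D}$, and the last three are divisible by $\Psi$. Both formulas follow. By the Chinese remainder theorem, the map $\der_xw\mapsto(w(z_i))_i$ from $\mc K[1/p]=\Psi R_\Q[x]$ to $R_\Q^n/R_\Q(1,\dots,1)$ is onto, with kernel $\der_x(\Phi R_\Q[x])$. So $\mc C$ is dual to $(\mc F\oplus\mc G)[1/p]$.
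\end{proof}

\begin{lem}\label{init}
Let $\tau$ be initial. The map $\ga\mapsto I(\ga)=\big(\int_\ga\Phi/(x-z_j)\big)_{j=1}^n$ is an isomorphism from $\mc V$ onto $\{I\in R^n\mid\sum M_jI_j=0\}$. It takes $\der_i$ to the operator $\nabla_i$ with exponents $M$.
\end{lem}

\begin{proof}
The same change of basis gives $\mc K=\mc F\oplus\der_x(x\Phi R[x])$. The polynomials $\Phi/(x-z_j)$ form a basis of $\mc F$. The elements of $\mc F[1/p]$ killed by all chains are the multiples of $\der_x\Phi=\sum M_j\Phi/(x-z_j)$. This proves the first claim.

For $i\neq j$, the polynomial $\Phi/(x-z_j)$ vanishes at $x=z_i$, and
\[
\der_i\frac{\Phi}{x-z_j}=-\frac{M_i}{z_i-z_j}\Big(\frac{\Phi}{x-z_i}-\frac{\Phi}{x-z_j}\Big).
\]
So $I_j(\der_i\ga)=(\nabla_iI(\ga))_j$. For $i=j$, use $\sum_i\nabla_i=\sum_i\der_i$ and the translation invariance of $\int_{z_k}^{z_l}\Phi\,dx/(x-z_j)$.
\end{proof}

\subsection{Kodaira--Spencer map}

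\begin{lem}\label{KS}
The lattice $\mc V$ is stable under all $\der_j$. If $\tau$ is regular and $g=g(\tau)$, then
\[
b\mapsto\ga^b=\big(\Res_{x=z_i}b\,dx/\Phi\big)_{i=1}^n
\]
is an isomorphism $R[x]_{<n-1-g}\to\mc T$, and
\begin{equation}\label{ks}
\int_{\der_j\ga^b}q\Psi=-\frac{q(z_j)\,b(z_j)}{\Delta_j}\qquad\text{for }q\in R[x]_{<g}.
\end{equation}
\end{lem}

\begin{proof}
Put $P_j=P/((x-z_j)\Delta_j)$ and $L_jf=\der_jf+\der_x(P_jf)$. Since $P_j(z_i)=\delta_{ij}$, we have
\[
\int_{\der_j\ga}f=\der_j\int_\ga f-\int_\ga L_jf.
\]
The operator $L_j$ preserves $\mc B$. It preserves $\Psi R[x]$, because the derivation $\der_j+P_j\der_x$ preserves each ideal $(x-z_i)$. So $L_j\mc K\subset\mc K$ and $\der_j\mc V\subset\mc V$.

Let $\deg b\le n-2-g=|M|-D-2$. Then the coordinates of $\ga^b$ sum to zero. For $\der_xw\in\mc K$ we have $\int_{\ga^b}\der_xw=\sum_i\Res_{z_i}wb\,dx/\Phi$. This is the coefficient of $x^{-1}$ in the expansion of $wb/\Phi$ at infinity, and terms of $w$ of degree at most $D$ do not contribute. So $\ga^b$ kills $\mc F$. For $b=x^l$, the number $\int_{\ga^b}f_k$ lies in $R$. It equals $0$ if $k+l<|M|-1$, and $1$ if $k+l=|M|-1$. This gives the isomorphism.

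Finally, $L_j(q\Psi)$ has a primitive that differs from $P_jq\Psi$ by terms of degree at most $D$. Hence $\int_{\ga^b}L_j(q\Psi)=\sum_i\Res_{z_i}P_jqb\,dx/P=q(z_j)b(z_j)/\Delta_j$.
\end{proof}

If $g\geq1$, take $q=1$ in \eqref{ks}. We see that the linear map $\mc T\to(\mc V/\mc T)^n$, $u\mapsto(\der_ju)_j$, is a split injection. In particular,
\begin{equation}\label{inj}
g\geq1,\quad u\in\mc N,\quad \der_ju\in\mc N\ \text{ for all }j\quad\Longrightarrow\quad u\in p\mc V.
\end{equation}

\subsection{Frobenius}

Let $\zeta=(\zeta_1,\dots,\zeta_n)$ be either $z$ or
\begin{equation}\label{coord}
\Big(z_1,\ z_2-z_1,\ \frac{z_3-z_1}{z_2-z_1},\ \dots,\ \frac{z_n-z_1}{z_2-z_1}\Big).
\end{equation}
In case (b) we subtract constants so that $\zeta$ vanishes at $a$. Let $\si$ be the lift of Frobenius to $R$ that extends the Frobenius of $\La$ and sends $\zeta_i$ to $\zeta_i^p$. Then
\[
R=\bigoplus_{m\in\{0,\dots,p-1\}^n}\zeta^m\si(R),\qquad \der_{\zeta_i}\si=p\,\zeta_i^{p-1}\si\,\der_{\zeta_i}.
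\]
We let $\si$ act on chains coordinatewise and on $R[x]$ coefficientwise.

For a type $\tau$ put $\tau'=(M',D')$, where $M'_i=\lceil M_i/p\rceil$ and $D'=\lfloor D/p\rfloor$. This type is regular, because $p\sum(M_i'-1)\le D<p|M'|$. A prime marks the objects attached to $\tau'$. A hat marks the objects of type $\tau'$ built on the points $\hat z_i=\si(z_i)$ in place of $z_i$. Lemma \ref{basis} applies to them as well. It shows that $\hat{\mc F},\hat{\mc K},\hat{\mc N}$ are the $R$-spans of $\si\mc F',\si\mc K',\si\mc N'$.

Call $f\in\mc K$ and $\hat f\in\hat{\mc F}+p\hat{\mc K}$ \emph{companions} if $p\int_\ga f=\hat{\int}_{\!\ga}\hat f$ for all chains $\ga$, and there are $u_1,\dots,u_{D'}\in R$ such that
\begin{equation}\label{comp}
f\in\sum_ku_kx^{pk-1}+\der_xR[x],\qquad \hat f\in\sum_ku_kx^{k-1}+p\,\der_xR[x].
\end{equation}

\begin{lem}\label{frob}
Every $f\in\mc K$ and every $\hat f\in\hat{\mc F}+p\hat{\mc K}$ has a companion. Consequently,
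\[
\mc V=R\cdot\si(\mc N')=\bigoplus_{m\in\{0,\dots,p-1\}^n}\zeta^m\si(\mc N').
\]
\end{lem}

\begin{proof}
Consider polynomials $U(x)=\sum_{k=1}^{D'}u_kx^k/(pk)$ with $u_k\in R$. For $p\nmid k$ we have $x^{k-1}\in\der_xR[x]$. So $\mc K$ consists of the polynomials $\der_xw$ that are divisible by $\Psi$ and have $w\in U(x^p)+R[x]$ for some $U$. By Lemma \ref{basis}, $\hat{\mc F}+p\hat{\mc K}$ consists of the polynomials $p\,\der_x\hat w$ that are divisible by $\hat\Psi$ and have $\hat w\in U(x)+R[x]$ for some $U$. It therefore suffices to show that, for fixed $U$ and $\epsilon\in R_\Q^n$, the following are equivalent:
\begin{enumerate}
\item[(1)] some $w\in U(x^p)+R[x]$ satisfies $w\equiv\epsilon_i\bmod(x-z_i)^{M_i}$ for all $i$;
\item[(2)] some $\hat w\in U(x)+R[x]$ satisfies $\hat w\equiv\epsilon_i\bmod(x-\hat z_i)^{M'_i}$ for all $i$.
\end{enumerate}
By the Chinese remainder theorem, (1) says that the coefficients of $\xi^k$, $k<M_i$, in $U((z_i+\xi)^p)-\epsilon_i$ lie in $R$. Condition (2) says the same of the coefficients of $\xi^k$, $k<M_i'$, in $U(\hat z_i+\xi)-\epsilon_i$.

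Now $(z_i+\xi)^p=Y+pH$, where $Y=\hat z_i+\xi^p$ and $H\in R[\xi]$. Moreover,
\[
\frac{(Y+pH)^k-Y^k}{pk}=\sum_{j=1}^k\frac{p^{j-1}}j\binom{k-1}{j-1}Y^{k-j}H^j\in R[\xi].
\]
So $U((z_i+\xi)^p)\equiv U(\hat z_i+\xi^p)$ modulo $R[\xi]$. Since $pk<M_i$ if and only if $k<M_i'$, conditions (1) and (2) are equivalent. The description of $\hat{\mc N}$ in Lemma \ref{basis} now gives $\mc V=\hat{\mc N}$.
\end{proof}

To apply this to \eqref{KZ}, choose $M\in\Z_{>0}^n$ with $M\equiv\al\pmod{p^S}$, where $S$ is large. Put $\tau_0=(M,|M|)$ and $\tau_{r+1}=\tau_r'$. Write $\mc V_r,\mc N_r,\Psi_r,\dots$ for the objects attached to $\tau_r$. For $1\le r\le S$ we have $M_i=\al_{r,i}+p^r(\lceil M_i/p^r\rceil-1)$. Hence
\begin{equation}\label{tower}
g(\tau_r)=g_r,\qquad\Psi_r=\prod_i(x-z_i)^{(M_i-\al_{r,i})/p^r}.
\end{equation}

\section{Proof of Theorem \ref{m1}}\label{pr1}

In this section $\zeta$ is given by \eqref{coord}.

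\subsection{Descent of flat sections}

For a type $\tau$ put
\[
Z_N=\{\ga\in\mc V\mid\der_j\ga\in p^N\mc V\text{ for all }j\},\qquad
Y_N=\{u\in\mc N'\mid\der_ju\in p^{N-1}\mc N'\text{ for all }j\}.
\]
These sets do not change if the $\der_j$ are replaced by the $\der_{\zeta_j}$.

\begin{lem}\label{desc}
For $N\geq1$ we have $Z_N=p^N\mc V+\si(Y_N)$. Likewise, the quasi-constants modulo $p^N$ are the elements of $p^NR+\si(c)$, where $c$ runs over the quasi-constants modulo $p^{N-1}$.
\end{lem}

\begin{proof}
Write $\ga=\sum_m\zeta^m\si(u_m)$ with $u_m\in\mc N'$, and put $\theta_i=p\,\zeta_i\der_{\zeta_i}$. Then
\[
\zeta_i\der_{\zeta_i}\ga=\sum_m\zeta^m\si\big((m_i+\theta_i)u_m\big).
\]
We have $\theta_i\mc N'\subset p\mc V'\subset\mc N'$ and $\theta_i^2\mc N'\subset p\mc N'$. So $m_i+\theta_i$ is invertible on $\mc N'/p^N\mc N'$ when $m_i\ne0$. Thus $\ga\in Z_N$ forces $u_m\in p^N\mc N'$ for $m\neq0$. Finally, $\der_{\zeta_i}\si(u_0)=\zeta_i^{p-1}\si(p\,\der_{\zeta_i}u_0)$ lies in $p^N\mc V$ for all $i$ if and only if $u_0\in Y_N$. The same argument applies with $R$ in place of $\mc V$ and $\mc N'$.
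\end{proof}

\begin{lem}\label{Y}
Let $g'=g(\tau')$.
\begin{enumerate}
\item[(i)] If $g'=0$, then $Y_N=Z'_{N-1}$.
\item[(ii)] If $g'\geq1$, then $Y_1=p\mc V'$, and $pZ'_{N-1}\subset Y_N\subset pZ'_{N-2}$ for $N\geq2$.
\item[(iii)] If $g'\geq2$, then $Y_N=pZ'_{N-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i) we have $\mc N'=\mc V'$. Part (ii) follows from \eqref{inj} and $p\mc V'\subset\mc N'\subset\mc V'$.

For (iii), let $N\geq2$ and $pv\in Y_N$ with $v\in\mc V'$. Then $\der_jv=p^{N-2}u_j$, where $u_j\equiv\ga^{b_j}\pmod{p\mc V'}$ for some $b_j\in R[x]_{<n-1-g'}$. We have $\der_iu_j=\der_ju_i$. Since $g'\geq2$, the polynomial $(x-z_j)\Psi'$ lies in $\mc F'$. Integrating it over both sides and using \eqref{ks}, we get
\[
(z_i-z_j)\,b_j(z_i)/\Delta_i\equiv0\pmod p.
\]
So $b_j$ vanishes modulo $p$ at the $n-1$ points $z_i$, $i\neq j$. Hence $b_j\equiv0\pmod p$ and $v\in Z'_{N-1}$.
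\end{proof}

\subsection{Descent of $p^s$-hypergeometric solutions}

A \emph{$p^s$-cycle} is an $R$-linear map $c:R[x]\to R/p^s$ that kills $\der_xR[x]$ and commutes with $\der_1,\dots,\der_n$. Equivalently, each $c_k=c(x^{k-1})$ is a quasi-constant with $kc_k=0$. In particular, $p\mid c_k$ unless $p^s\mid k$. So we can write
\begin{equation}\label{top}
c=c^{\rm top}+p\,c^{\rm low},
\end{equation}
where $c^{\rm low}$ is a $p^{s-1}$-cycle and $c^{\rm top}_k=0$ for $p^s\nmid k$. For $p^s\mid k$, one may take for $c_k^{\rm top}$ any quasi-constant modulo $p^s$ that is congruent to $c_k$ modulo $p$. Conversely, every sum \eqref{top} is a $p^s$-cycle.

The next lemma is a version of the independence of exponents proved in \cite[Section 5]{V1}.

\begin{lem}\label{cyc}
If $G$ is the $p^s$-th power of a monic polynomial, then $c\mapsto c(G\,\cdot)$ maps the set of $p^s$-cycles onto itself. If $M\equiv\al\pmod{p^s}$, then $\mc M_s$ is the set of vectors $\big(c(\Phi/(x-z_j))\big)_j$, where $c$ runs over the $p^s$-cycles.
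\end{lem}

\begin{proof}
All first derivatives of $G$ vanish modulo $p^s$. So multiplication by $G$ commutes with $\der_x$ and $\der_j$ modulo $p^s$. The same holds for its left inverse, taking the quotient in division by $G$. This proves the first claim.

Hence the set of vectors in question does not depend on $M$, and we may take $\Phi=\Phi_s$. Then $c^{\rm top}$ contributes $\sum_\ell c^{\rm top}_{\ell p^s}Q^{s,\ell}$. The second claim follows from \eqref{top} by induction on $s$.
\end{proof}

We say that a $p^s$-cycle $c$ \emph{represents} $\ga\in\mc V$ if $\int_\ga f\equiv c(f)\pmod{p^s}$ for all $f\in\mc K$. Let $\mc H_s\subset\mc V$ be the set of chains represented by $p^s$-cycles. Thus $\mc H_0=\mc V$ and $p^s\mc V\subset\mc H_s$.

\begin{lem}\label{H}
For $s\geq1$ we have $\mc H_s=p^s\mc V+p\,\si(\mc H'_{s-1})$.
\end{lem}

\begin{proof}
Consider linear maps $\la:R[x]\to R$ whose reduction modulo $p^{s-1}$ is a $p^{s-1}$-cycle. Put $\la_k=\la(x^{k-1})$. Define $F\la:R[x]\to R/p^s$ by $(F\la)_{pk}=\si(\la_k)$, and $(F\la)_k=0$ for $p\nmid k$. By the second claim of Lemma \ref{desc}, the maps $F\la$ are exactly the $p^s$-cycles.

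Call $\la$ and $\ga'\in\mc V'$ \emph{matched} if $\la$ and $\int_{\ga'}$ are equal on $\mc F'$ and congruent modulo $p^{s-1}$ on $\mc K'$. Every $\la$ is matched with some $\ga'\in\mc H'_{s-1}$: define $\ga'$ by $\int_{\ga'}=\la$ on $\mc F'\oplus\mc G'$. Conversely, $\mc F'$ is a direct summand of $R[x]$ with a free complement. So any $p^{s-1}$-cycle representing $\ga'$ lifts to some $\la$ matched with $\ga'$.

Let $\la$ and $\ga'$ be matched. They agree modulo $p^s$ on $\mc F'+p\mc K'$. Let $\hat\la$ be the linear map $x^{k-1}\mapsto\si(\la_k)$. It kills $p\,\der_xR[x]$ modulo $p^s$. For companions $f,\hat f$ as in \eqref{comp}, we get
\[
\int_{p\si\ga'}f=\hat{\int}_{\!\si\ga'}\hat f\equiv\hat\la(\hat f)\equiv\sum_ku_k\si(\la_k)\equiv(F\la)(f)\pmod{p^s}.
\]
Thus $F\la$ represents $p\,\si(\ga')$. Two chains represented by the same $p^s$-cycle differ by an element of $p^s\mc V$. The lemma follows.
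\end{proof}

By Lemmas \ref{desc}, \ref{Y}, \ref{H} and induction, $\mc H_s\subset Z_s$.

\subsection{The case $g(\tau)=1$}

Call a chain or a function \emph{invariant} if it is killed by $\sum\der_j$ and $\sum z_j\der_j$. Equivalently, it is killed by $\der_{\zeta_1}$ and $\der_{\zeta_2}$. So $\si$ preserves invariance. For any type, let $v_0$ be the multiple of $(1,-1,0,\dots,0)$ by a power of $p$ that lies in $\mc V\setminus p\mc V$. All its derivatives vanish.

\begin{lem}\label{T}
Let $g(\tau)=1$. To every invariant $v\in\mc V$ one can attach an invariant $Tv\in\mc V$ such that, for all $k\geq0$,
\[
v\in Z_k\quad\Longrightarrow\quad Tv\equiv v\pmod{p^k\mc V}\quad\text{and}\quad\der_jTv\in p^k\mc T\ \text{ for all }j.
\]
If $(p,n)\neq(2,3)$, then $Tv\notin Z_1$ for some invariant $v$.
\end{lem}

\begin{proof}
Here $\mc F=R\Psi$. Put $\beta_j=\int_{\der_jv}\Psi$ and $b=P\sum_j\beta_j/(x-z_j)$. Invariance gives $\sum\beta_j=\sum z_j\beta_j=0$, so $\deg b\le n-3$. Put $Tv=v+\ga^b$. Since $b(z_j)=\beta_j\Delta_j$, formula \eqref{ks} gives $\der_jTv\in\mc T$. If $v\in Z_k$, then $p^k\mid b$, and the displayed implication follows.

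Let $\eta$ be $\sum\der_j$ or $\sum z_j\der_j$. We have $\sum_j\tilde b(z_j)/\Delta_j=0$ for every polynomial $\tilde b$ of degree at most $n-2$. So \eqref{ks} shows that $\eta\mc T\subset\mc T$. Hence $\eta Tv=\eta\ga^b$ lies in $\mc T$, and so does $\der_j\eta Tv=\eta\der_jTv+[\der_j,\eta]Tv$ for each $j$. By \eqref{ks}, $\eta Tv=0$. Thus $Tv$ is invariant.

By \eqref{inj}, $v_0\notin\mc N$. So $\pi=\int_{v_0}\Psi$ is not divisible by $p$. For an invariant function $h$ we have $T(hv_0)=hv_0+\delta(h)$, where $\delta(h)=\ga^b$ with $b=\pi P\sum_j\der_jh/(x-z_j)$. The map $\delta$ is a derivation. For $h=\zeta_n$ we have $b(z_n)=\pi\Delta_n/(z_2-z_1)$, so $\delta(\zeta_n)\notin p\mc V$. Put $\Theta(h)=\der_3T(hv_0)$. Then
\[
\Theta(\zeta_3\zeta_n)-\zeta_3\Theta(\zeta_n)-\zeta_n\Theta(\zeta_3)
=(\der_3\zeta_3)\,\delta(\zeta_n)+(\der_3\zeta_n)\,\delta(\zeta_3).
\]
The right side is $\delta(\zeta_n)/(z_2-z_1)$ if $n>3$, and twice that if $n=3$. So for $(p,n)\ne(2,3)$ one of the three values of $\Theta$ on the left is not in $p\mc V$.
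\end{proof}

\subsection{Proof of Theorem \ref{m1}}

Take $S\geq N$ and $\tau=\tau_0$. By Lemmas \ref{init} and \ref{cyc}, and since $M\notin p\Z^n$, the map $\ga\mapsto I(\ga)$ identifies $Z_N/p^N\mc V$ with the solutions modulo $p^N$. It also identifies $\mc H_s/p^s\mc V$ with $\mc M_s$.

For an arbitrary type $\tau$, define $g_1=g(\tau')$, $g_2=g(\tau'')$, and so on, and define $\nu_s,e_s$ accordingly. By \eqref{tower}, this agrees with the earlier notation when $\tau=\tau_0$ and $s\le S$. We prove both parts for all types by induction on $s$.

\smallskip

(i) We claim that $p^{\nu_s}Z_N\subset\mc H_s$ for $N\geq s+e_s$. This is trivial for $s=0$. For $s\geq1$, by Lemmas \ref{desc} and \ref{H}, it suffices to show that $p^{\nu_s}Y_N\subset p\mc H'_{s-1}$. We use Lemma \ref{Y}.
\begin{itemize}
\item If $g_1=0$, then $Y_N=Z'_{N-1}$, $\nu_s=\nu'_{s-1}+1$ and $e_s=e'_{s-1}$.
\item If $g_1\geq2$, then $Y_N=pZ'_{N-1}$, $\nu_s=\nu'_{s-1}$ and $e_s=e'_{s-1}$.
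\item If $g_1=1$ and $s\geq2$, then $Y_N\subset pZ'_{N-2}$, $\nu_s=\nu'_{s-1}$ and $e_s=e'_{s-1}+1$.
\item If $g_1=1$ and $s=1$, then $Y_N\subset p\mc V'=p\mc H_0'$.
\end{itemize}
In the first three cases the induction hypothesis applies, and the last is immediate.

\smallskip

(ii) Let $N\geq s\geq1$, and assume $\nu_s>0$ or $N<s+e_s$. We claim that $Z_N\setminus\mc H_s$ contains an invariant chain. It suffices to find an invariant $u\in Y_N\setminus p\mc H'_{s-1}$. Indeed, $\si(u)$ is then an invariant element of $Z_N$. If it lay in $\mc H_s$, Lemmas \ref{H} and \ref{frob} would give $u\in p^s\mc N'+p\mc H'_{s-1}=p\mc H'_{s-1}$.

If $g_1=0$, take for $u$ the chain $v_0$ of type $\tau'$. If $g_1\geq1$, the assumption forces $s\geq2$, and there are three cases.
\begin{itemize}
\item If $g_1\geq2$, induction gives an invariant $v\in Z'_{N-1}\setminus\mc H'_{s-1}$. Take $u=pv$.
\item If $g_1=1$ and $N>s$, induction gives an invariant $v\in Z'_{N-2}\setminus\mc H'_{s-1}$. Take $u=pTv$. By Lemma \ref{T}, $u\in Y_N$ and $Tv\equiv v\pmod{p^{s-1}\mc V'}$. So $Tv\notin\mc H'_{s-1}$.
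\item If $g_1=1$ and $N=s$, choose an invariant $v$ with $Tv\notin Z_1'$, and take $u=p^{s-1}Tv$. Then $u\in Y_s$, while $u/p$ does not lie in $Z'_{s-1}\supset\mc H'_{s-1}$.
\end{itemize}
This proves Theorem \ref{m1}. \qed

\section{Proof of Theorem \ref{m2}}\label{pr2}

In this section $R=\La[[t]]$, $\zeta=t$, and $\mathfrak t=(t_1,\dots,t_n)$. Define $\varphi_r:\mc V_r\to\mc V_{r-1}$ by $\varphi_r=p\si$ if $g(\tau_r)>0$, and by $\varphi_r=\si$ if $g(\tau_r)=0$.

\subsection{Denominators}

Let $\mc X$ be a free $R$-module of finite rank with an integrable connection on $\mc X[1/p]$. Let $\Sol_k(\mc X)$ be the set of flat sections of $\mc X\otimes_R\La[1/p][[t]]$ whose coordinates in a basis of $\mc X$ have integral coefficients in total degrees at most $k$. This set does not depend on the basis. Evaluation at $t=0$ identifies $\Sol_0(\mc X)$ with $\mc X/\mathfrak t\mc X$.

We state the next lemma abstractly, since it is used again in Section \ref{pr3}.

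\begin{lem}\label{den}
Let $\mc V,\mc V'$ be free $R$-modules of finite rank with integrable connections. Let $\mc T\subset\mc V'$ be a direct summand and $\mc N=\mc T+p\mc V'$. Let $\chi:\mc N\to\mc V$ be a $\si$-semilinear map that induces an isomorphism $\si^*\mc N\to\mc V$ compatible with the connections. Then
\[
\Sol_k(\mc V)=\chi\,\Sol_{\lfloor k/p\rfloor}(\mc N).
\]
If the map $\mc T\to(\mc V'/\mc T)^n$, $u\mapsto(\nabla_ju)_j$, is a split injection, then for $l\geq1$
\[
p\Sol_l(\mc V')\subset\Sol_l(\mc N)\subset p\Sol_{l-1}(\mc V').
\]
\end{lem}

\begin{proof}
The map $\chi$ is bijective on formal flat sections. In a basis of $\mc N$ and its image in $\mc V$, it applies $\si$ to the coordinates. This gives the first claim.

The left inclusion follows from $p\mc V'\subset\mc N$. Let $\ga\in\Sol_l(\mc N)$. Up to terms of degree greater than $l$, we have $\ga=u+pv$ with $u\in\mc T$ and $v\in\mc V'$. Since $\ga$ is flat, $\nabla_ju+p\nabla_jv\in\mathfrak t^l\mc V'$ for all $j$. Split injectivity gives $u\in p\mc T+\mathfrak t^l\mc T$. So $\ga/p\in\Sol_{l-1}(\mc V')$.
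\end{proof}

By Lemmas \ref{KS} and \ref{frob}, this applies to $\mc V_{r-1},\mc V_r$ with $\chi=\si$. We claim that
\begin{equation}\label{Ls}
\Sol_k(\mc V_0)=\varphi_1\cdots\varphi_s\Sol_0(\mc V_s)\qquad\text{for}\quad p+p^2+\dots+p^s\le k<p^{s+1}.
\end{equation}
For $s=0$ the range is $0\le k<p$, and the first claim of the lemma shows that $\Sol_k$ is constant on it. For $s\geq1$, both $\lfloor k/p\rfloor$ and $\lfloor k/p\rfloor-1$ lie in the range for $s-1$. So \eqref{Ls} follows by induction, applied to the sequence $\mc V_1,\mc V_2,\dots$.

\subsection{Hasse--Witt matrices}

\begin{lem}\label{HW}
Let $r=r_i$ and $r'=r_{i+1}=r+d\le S$. The entries of $A_i$ lie in $\Z[z]$. For $\ga\in\mc V_{r'}$ and $1\le k\le g_r$,
\[
\int_{\varphi_{r+1}\cdots\varphi_{r'}\ga}x^{k-1}\Psi_r\equiv\sum_{\ell=1}^{g_{r'}}(A_i)_{k\ell}\ \si^d\Big(\int_\ga x^{\ell-1}\Psi_{r'}\Big)\pmod p.
\]
\end{lem}

\begin{proof}
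By \eqref{tower}, $\Psi_r=\Pi_iG$ with $G=\Psi_{r'}^{p^d}$. For $r<j<r'$ we have $g_j=0$, and hence $\si\mc V_j\subset\mc V_{j-1}$. So Lemma \ref{H} gives $\mc H_{d-1}=p^{d-1}\mc V_r$ for the type $\tau_r$. By Lemma \ref{basis}, every $p^{d-1}$-cycle represents some element of $\mc V_r$. It therefore kills $x^{k-1}\Psi_r$. By Lemma \ref{cyc},
\begin{equation}\label{kill}
\text{every $p^{d-1}$-cycle kills }x^{k-1}\Pi_i.
\end{equation}
Taking the coefficient of $x^{\ell p^d-1}$ is such a cycle. This proves that $A_i$ is integral.

Choose a linear map $\la:R[x]\to R$ equal to $\int_\ga$ on $\mc F_{r'}$. Apply the construction in the proof of Lemma \ref{H} $d$ times. It shows that
\[
(p\si)^d\ga=p^{d-1}\varphi_{r+1}\cdots\varphi_{r'}\ga
\]
is represented by a $p^d$-cycle $c$ with $c_{jp^d}\equiv\si^d(\la_j)\pmod p$ for all $j$. We have $G\equiv(\si^d\Psi_{r'})(x^{p^d})\pmod p$. So for the cycle $c(G\,\cdot)$ we can choose the decomposition \eqref{top} with
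\[
c^{\rm top}_{\ell p^d}=\si^d\big(\la(x^{\ell-1}\Psi_{r'})\big).
\]
Evaluate this cycle on $x^{k-1}\Pi_i$. By \eqref{kill}, only $c^{\rm top}$ contributes. Only the indices $\ell\le g_{r'}$ occur, because
\[
k+\deg\Pi_i\le p^{-r}\sum_j\al_{r',j}<(g_{r'}+1)p^d.
\]
We obtain the desired congruence multiplied by $p^{d-1}$, modulo $p^d$.
\end{proof}

By Lemma \ref{frob}, the linearization of $\varphi_r$ is an isomorphism if $g_r=0$. If $g_r>0$, then $\varphi_r$ modulo $p$ factors through $\mc V_r/\mc N_r=\mc F_r^*/p$. The resulting map $\si^*(\mc V_r/\mc N_r)\to\mc V_{r-1}/p$ is a split injection, since $p\mc V_r/p\mc N_r$ is a direct summand of $\mc N_r/p\mc N_r$. Combine this with Lemma \ref{HW} and twist by $\si^{r_i}$. At every point of $\operatorname{Spec}R/p$, we get
\begin{equation}\label{rank}
\rk\big(\varphi_{r_i}\varphi_{r_i+1}\cdots\varphi_{r_{j+1}}\big)=\rk(B_i\cdots B_j).
\end{equation}
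Here the rank of a semilinear map is the rank of its linearization.

\begin{lem}\label{gen}
The rank of $B_i\cdots B_j$ over $\F_p(z)$ is $\min(g_{r_i},g_{r_{i+1}},\dots,g_{r_{j+1}})$.
\end{lem}

\begin{proof}
Put $s=r_{j+1}$, take $S\geq s$, and tensor all modules with the fraction field of $R/p$. Let $U_s=\mc V_s$. For $r<s$, let $U_r\subset\mc V_r$ be the span of the image of $\varphi_{r+1}\cdots\varphi_s$. That image consists of flat sections, so $U_r$ is stable under all $\der_l$.

Suppose that $0\neq\ga^b\in U_r\cap\mc T_r$. Since $\deg b\le n-2-g_r$, we have $b(z_l)\neq0$ for at least $g_r$ indices $l$. By \eqref{ks}, the corresponding vectors $\der_l\ga^b\in U_r$ span $\mc V_r/\mc T_r$. Thus the projection $U_r\to\mc V_r/\mc T_r$ is either injective or surjective.

Hence $\dim U_{r-1}=\min(\dim U_r,g_r)$ if $g_r>0$, while $\dim U_{r-1}=\dim U_r$ if $g_r=0$. The lemma follows from \eqref{rank}.
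\end{proof}

\subsection{Proof of Theorem \ref{m2}}

We may assume that $\al_n$ is a unit. A formal solution of \eqref{KZ} over $\La[1/p]$ is determined by the vector $(I_1(a),\dots,I_{n-1}(a))$, which is arbitrary. Let $\mc L_s\subset\La^{n-1}$ be the lattice of those vectors for which the solution has integral coefficients in all degrees less than $p^{s+1}$. The integral solutions form the free module $\mc L_\infty=\bigcap_s\mc L_s$.

The lattice $\mc L_s$ is cut out of $\La^{n-1}$ by the integrality of finitely many linear forms. These forms depend continuously on $\al$, and adding integral forms to them does not change the lattice. So, for fixed $s$ and large $S$, the lattices $\mc L_0,\dots,\mc L_s$ for $\al$ and for $M$ coincide. By Lemma \ref{init} and \eqref{Ls}, the inclusion $\mc L_s\subset\mc L_{r-1}$ is then identified, up to Frobenius twists, with the fiber of $\varphi_r\cdots\varphi_s$ at $t=0$.

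In particular, $\mc L_r=\mc L_{r-1}$ if $g_r=0$. This settles the case of a finite sequence $(r_i)$. In general, \eqref{rank} shows that the map $\mc L_{r_{j+1}}/p\to\mc L_{r_i-1}/p$ has the same rank as $B_i(\bar a)\cdots B_j(\bar a)$.

Fix $r$. Since $\La$ is complete, Chevalley's lemma gives $\mc L_s\subset\mc L_\infty+p\mc L_r$ for large $s$. So the rank of $\mc L_s/p\to\mc L_r/p$ tends to the rank of $\mc L_\infty/p\to\mc L_r/p$. The kernels $(\mc L_\infty\cap p\mc L_r)/p\mc L_\infty$ of the latter maps decrease with $r$ and have zero intersection. They therefore vanish for large $r$. This proves that the rank of $\mc L_\infty$ is \eqref{rho}. The last claim of the theorem follows from Lemma \ref{gen}. \qed

\section{Proof of Theorem \ref{m3}}\label{pr3}

Here $\al_{r,i}=(p^r-1)/2$ and $g_r=\lfloor\frac n2(1-p^{-r})\rfloor$. The sequence $g_r$ is positive and nondecreasing, and $g_r=g$ for $p^r\geq n$.

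\subsection{Proof of (i)}

We have $g_1=1$ exactly when $g=1$ or $(p,g)=(3,2)$. For $g=1$ we have $e_s=s-1$. Now apply Theorem \ref{m1}.

\subsection{Proof of (ii)}

Here all $g_r$ equal $g$. Let $Q^r$ be the $n\times g$ matrix with columns $Q^{r,\ell}$. Since $\Phi_{r+1}=\Phi_r\Pi_r^{p^r}$, we have $Q^{r+1}\equiv Q^rB_r\pmod p$. By Lemma \ref{H} and the discussion before \eqref{rank}, $\mc M_1$ spans a submodule of rank $g_1$. So $Q^1$ has rank $g$ over $\F_p(z)$. By Lemma \ref{gen}, so does $Q^s$.

The same argument applies to $n-1$ points with exponents $(-1,-\frac12,\dots,-\frac12)$. For these exponents all $g_r$ again equal $g$. Their matrix $Q^s$, with the first row repeated, is the restriction of our $Q^s$ to $z_1=z_2$. By symmetry, for each $i\neq j$ some $g\times g$ minor of $Q^s$ is not divisible by $z_i-z_j$ in $\F_p[z]$.

Let $I$ be a polynomial solution modulo $p^s$. Take $R$ of kind (a) with $\La=\Z_p$ and $h=1$. By (i), $I\equiv\sum c_\ell Q^{s,\ell}\pmod p$ for some quasi-constants $c_\ell$ modulo $p^s$. By Lemma \ref{desc}, their reductions are $p^s$-th powers in $R/p$. By Cramer's rule, these reductions have no poles along the diagonals. So they lift to polynomials $\tilde c_\ell\in\Z[z_1^{p^s},\dots,z_n^{p^s}]$. Then $I-\sum\tilde c_\ell Q^{s,\ell}$ is $p$ times a polynomial solution modulo $p^{s-1}$. We conclude by induction on $s$.

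\subsection{Proof of (iii)}

For large $i$, the matrix $A_i$ is the $g\times g$ matrix of the coefficients of $x^{\ell p-k}$ in $P^{(p-1)/2}$. Modulo $p$, this is the matrix of Frobenius on $H^1(X,\mc O)$ in the basis $y/x^\ell$, $1\le\ell\le g$. So $B_i(\bar a)\cdots B_j(\bar a)$ is a Frobenius twist of the matrix of the $(j-i+1)$-st iterate of Frobenius on $H^1(X(\bar a),\mc O)$. For large $j$, its rank is the $p$-rank. Now apply Theorem \ref{m2}.

\subsection{Proof of (iv)}

Let $\mc E=H^1_{dR}(X/R)$, with Hodge submodule $F^1$. We use Mazur's theorem in the following form: $\phi/p$ is an isomorphism $\si^*(F^1+p\mc E)\to\mc E$, see \cite{Ma} and \cite[Section 8]{BO}.

Let $\mc V=\mc E^*$ be the KZ module, and $\mc T\subset\mc V$ the annihilator of $F^1$. The Poincar\'e pairing identifies $(\mc V,\psi,\mc T)$ with $(\mc E,\phi,F^1)$. So Lemma \ref{den} applies with $\mc V'=\mc V$ and $\chi=\psi/p$.

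The $j$-th Gauss--Manin derivative of $dx/y\in F^1$ is $\frac12\,dx/((x-z_j)y)$. Hence for $u=(u_1,\dots,u_n)\in\mc T$ we have $\langle\nabla_ju,dx/y\rangle=-u_j/2$. This is the split injectivity required in Lemma \ref{den}; compare the last remark of \cite{VV2}. The induction that proves \eqref{Ls} now gives
\[
\Sol_{p^{s+1}-1}(\mc V)=\psi^s\Sol_0(\mc V).
\]
So the two sides of the formula in (iv) are norms on the space of formal solutions with the same unit ball. Their nonzero values are powers of $p$, so they are equal. Finally, the intersection of the images of the powers of $\psi_a$ on the integral fiber is its slope zero part. This proves Theorem \ref{m3}. \qed

\end{document}
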